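\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\lk}{lk}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BC}{\mathbb C}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Kas}{\mathrm K}
\newcommand{\CF}{\mathrm{CF}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\bc}{\mathbf c}
\newcommand{\bu}{\mathbf u}

\begin{document}
\title[A short proof of the relation between the BB and the BLWY invariants]{A short proof of the relation between the Baseilhac--Benedetti and the Bonahon--Liu--Wong--Yang invariants}
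\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garoufalidis--Yu expressed the Baseilhac--Benedetti invariant of a mapping class as a sum, over puncture weights, of Bonahon--Liu--Wong--Yang invariants times abelian $\gl_1$-invariants. Their main step compares the determinants of the blocks of an intertwiner by factoring it explicitly. We give a short proof that needs no formula for this intertwiner. On the top exterior powers of the blocks, the monomials of the Kashaev algebra commute, and a flip changes them only by scalars. This forces the block determinants to form a character of a group of odd order, and the relation follows.
\end{abstract}

\maketitle

{\footnotesize\tableofcontents}

\section{Introduction}

\subsection{Invariants of surface homeomorphisms at roots of unity}

A mapping class of a punctured surface, together with a character that it preserves, acts on the quantum Teichm\"uller space at a root of unity. In a finite dimensional representation this action is conjugation by a matrix, whose normalized trace is an invariant. Bonahon--Liu~\cite{BL} applied this construction to irreducible representations of the Chekhov--Fock algebra, and Bonahon--Wong--Yang~\cite{BWY} later approached the result through skein algebras. These are the BLWY invariants. Baseilhac--Benedetti~\cite{BB} obtained their (BB) invariants from larger, reducible representations. Ishibashi~\cite{Ishi} showed that their operators come from the algebra of Kashaev~\cite{Kas}.

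Garoufalidis--Yu~\cite{GY} proved an exact relation between the two families. It involves a third one, the abelian $\gl_1$-invariants of~\cite{Go,MOO}. Our aim is a simpler proof of that relation.

\subsection{Our results}

Let $q$ be a root of unity of odd order $n$, and let $\mu_d\subset\BC^\times$ be the group of $d$-th roots of unity. Let $\Sigma$ be an oriented surface of genus $g$ with $p\ge1$ punctures, where $2g-2+p>0$. The \emph{puncture weights} form the group
\[
Z=\Big\{\zeta=(\zeta_v)\in\mu_n^p \;\Big|\; \prod_v\zeta_v=1\Big\},
\]
on which a mapping class $\varphi$ acts by $(\varphi\zeta)_{\varphi(v)}=\zeta_v$. We put
\[
m=n^{4g-3+p},\qquad N=m\,|Z|=n^{4g-4+2p}.
\]
The BB, BLWY and $\gl_1$-invariants are denoted by $T^\Kas$, $T^\CF$ and $T^H$; see Definition~\ref{def.inv}. Each is defined up to a root of unity.

\begin{theorem}[{\cite[Theorem 1.1]{GY}}]\label{thm.1}
Let $(r,h)$ be a decorated generic character invariant under a mapping class $\varphi$, and let $\epsilon=\pm1$ be the sign of the permutation of $Z$ induced by $\varphi$. For any representatives of the invariants there are $\eta_\zeta\in\mu_N$ such that
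\begin{equation}\label{eq.main}
\epsilon\,T^\Kas_{\varphi,r}(q)=\sum_{\zeta\in Z,\ \varphi\zeta=\zeta}\eta_\zeta\,T^\CF_{\varphi,r,\zeta}(q)\,T^H_{\varphi,\zeta}(q).
\end{equation}
\end{theorem}

The BB intertwiner $A$ permutes $m$-dimensional spaces $W_\zeta$, and each of its blocks is a multiple of a BLWY intertwiner tensored with a $\gl_1$-intertwiner. This is a dimension count. The difficulty lies in the multiples, that is, in the determinants of the blocks.

In~\cite[Section 4]{GY} the determinants are found by building $A$. Every flip is split into a rescaled monomial map and conjugation by a cyclic quantum dilogarithm. The monomial part is written in a symplectic basis adapted to the punctures and split into three further operators, one of which is a product of operators attached to symplectic transvections. The determinants are then examined factor by factor.

We pass instead to $D=\bigoplus_\zeta\bigwedge^mW_\zeta$. There the Kashaev monomials commute, because $q^m=1$, and the binomials in a flip act as scalars. So the monomials and the scalars form a commutative group that is normalized by $A$. Comparing a common eigenvector with its image under $A$ shows that the block determinants form a character of $Z$. Such a character has product $1$ and values of order dividing $|Z|$, and these two facts are all that~\eqref{eq.main} requires.

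We add three comments.

\smallskip\noindent 1. We use the definitions of~\cite{GY} and none of its results. Two facts are quoted, and both are already needed to define the invariants: the normal form of the Chekhov--Fock lattice~\cite{BL}, and the consistency of Kashaev's coordinate changes~\cite{Kas}. The operator form of the theorem is~\eqref{eq.ops} below.

\smallskip\noindent 2. The material of Sections~\ref{sub.subalg} and~\ref{sub.flip} is known~\cite{Kas,Te,GL,Ishi}, and we include short proofs. Decompositions by puncture weights appear in~\cite{Tou,BB,Ishi}, and the reduction to block determinants is that of~\cite{GY}, where the spectrum of an edge monomial is also used. Taking determinants to remove a projective cocycle is a classical device of Schur. The new part is the argument of Section~\ref{sec.det}.

\smallskip\noindent 3. The $\gl_1$-invariant is introduced in~\cite{GY} through an intertwiner, which is then given by a surgery formula. We prove that formula by one substitution in a Gauss sum, in place of a check on generators of the mapping class group. Its parameter has to be $q^2$ where~\cite{GY} prints $q$; see Remark~\ref{rem.param}.

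\subsection{Organization of the paper}

Section~\ref{sec.tori} collects some linear algebra. Section~\ref{sec.invs} defines the invariants and reduces Theorem~\ref{thm.1} to Lemma~\ref{lem.key}, which is proved in Section~\ref{sec.det}. Section~\ref{sec.gauss} proves the surgery formula.

\section{Quantum tori}\label{sec.tori}

Let $L$ be a lattice with an integral skew form $\omega$, and let $\sigma:L\to\BC^\times$ be a character. The \emph{reduced quantum torus} of $(L,\omega,\sigma)$ is the algebra spanned by monomials $x^k$, $k\in L$, with relations
\[
x^kx^l=q^{\omega(k,l)}x^{k+l},\qquad x^{nk}=\sigma(k).
\]
A set of representatives of $L/nL$ gives a basis of monomials.

\begin{lemma}\label{lem.matrix}
Suppose that $L$ is the orthogonal sum of its radical $L_0$ and $\rho$ planes, on each of which $\omega$ is once or twice the standard form. Let $z$ be a character of $L_0$ with $z^n=\sigma|_{L_0}$. Then the quotient of the reduced quantum torus by the relations $x^k=z(k)$, $k\in L_0$, is a matrix algebra of size $n^\rho$.
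\end{lemma}

\begin{proof}
The quotient is a tensor product of $\rho$ algebras. Each has two generators whose $n$-th powers are nonzero scalars and whose commutator is a primitive $n$-th root of unity. Such an algebra has dimension $n^2$ and acts irreducibly on $\BC^n$ by multiples of the clock and shift matrices.
\end{proof}

An isomorphism $\End(V)\to\End(V')$ is conjugation by a linear isomorphism $V\to V'$, unique up to a scalar, which we call its \emph{intertwiner}. The \emph{normalized trace} of $B\in\GL(V)$ is the trace of a multiple of $B$ with determinant $1$. It is defined up to $\mu_{\dim V}$.

\section{Invariants of mapping classes}\label{sec.invs}

\subsection{The Kashaev algebra}

Let $\lambda$ be an ideal triangulation of $\Sigma$, possibly with self-folded faces. Each of its $4g-4+2p$ faces has three \emph{sides}, oriented counterclockwise, and each edge $e$ carries two sides $e_1,e_2$. The lattice $L_\lambda$ has a generator $\chi_s$ for every side $s$. For a face with sides $(a,b,c)$ in counterclockwise order,
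\[
\chi_a+\chi_b+\chi_c=0,\qquad \omega(\chi_a,\chi_b)=\omega(\chi_b,\chi_c)=\omega(\chi_c,\chi_a)=1,
\]
and different faces are orthogonal. Thus $\omega$ is unimodular. Put $\chi_e=\chi_{e_1}+\chi_{e_2}$.

A decorated generic character $(r,h)$ enters only through its Ptolemy coordinates~\cite{Pen}. These are nonzero numbers $l_e$ attached to the ideal arcs, which satisfy the Ptolemy relation for every flip. They define the character
\begin{equation}\label{eq.sigma}
\sigma_\lambda(k)=\prod_{e\in\lambda}l_e^{\,\omega(k,\chi_e)},\qquad k\in L_\lambda,
\end{equation}
so that $\sigma_\lambda(\chi_a)=l_b/l_c$ in the face above. The \emph{Kashaev algebra} $\cK_\lambda$ is the reduced quantum torus of $(L_\lambda,\omega,\sigma_\lambda)$. By Lemma~\ref{lem.matrix}, $\cK_\lambda=\End(W)$ with $\dim W=N$.

\subsection{The Chekhov--Fock and homology subalgebras}\label{sub.subalg}

The map $e\mapsto\chi_e$ embeds $\BZ^\lambda/\BZ(1,\dots,1)$ in $L_\lambda$, and does so modulo $n$ as well. Indeed, a vector in the kernel is constant on the edges of each face, hence constant. The induced form $\varepsilon_{ef}=\omega(\chi_e,\chi_f)$ is the Chekhov--Fock form. So the elements $X_e=x^{\chi_e}$ generate a copy $\cC_\lambda\subset\cK_\lambda$ of the reduced, restricted Chekhov--Fock algebra. For a puncture $v$, let $c_v$ be the sum of the $\chi_e$ over the ends of edges at $v$. Then $\sum_vc_v=0$.

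Let $H=H_1(\Sigma,\BZ)$. The intersection numbers $y\cdot s$ of a class $y\in H$ with the three sides of a face add up to zero. By unimodularity there is a unique $y_\lambda\in L_\lambda$ with
\begin{equation}\label{eq.H}
\omega(y_\lambda,\chi_s)=y\cdot s\qquad\text{for all sides }s.
\end{equation}
This is Kashaev's embedding of $H$, usually written as a signed count of corners. It is injective modulo $n$, because the numbers $y\cdot s$ are the coefficients of $y$ as a cycle on the dual graph. We write $x^y$ for $x^{y_\lambda}$. Let $\gamma_v\in H$ be the loop around $v$, oriented so that
\[
\gamma_v\cdot s=[s\text{ starts at }v]-[s\text{ ends at }v],
\]
where a bracket is $1$ if the statement holds and $0$ otherwise.

\begin{lemma}\label{lem.H}
For $y,y'\in H$, every edge $e$ and every puncture $v$, we have
\[
\omega(y_\lambda,\chi_e)=0,\qquad \sigma_\lambda(y_\lambda)=1,\qquad (\gamma_v)_\lambda=c_v,\qquad \omega(y_\lambda,y'_\lambda)=2\,y\cdot y'.
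\]
\end{lemma}

\begin{proof}
The two sides of $e$ have opposite orientations. This gives the first identity, and by~\eqref{eq.sigma} the second. In a face $(a,b,c)$, the number $\omega(c_v,\chi_a)$ is the number of ends of $c$ at $v$ minus that of $b$. This equals $\gamma_v\cdot a$, which gives the third.

The face contributes $(y\cdot a)(y'\cdot b)-(y\cdot b)(y'\cdot a)$ to $\omega(y_\lambda,y'_\lambda)$. This is twice the integral of $\alpha_y\wedge\alpha_{y'}$ over the face, where $\alpha_y$ is the constant $1$-form with period $y\cdot s$ along each side $s$. On the surface with its punctures filled in, the $\alpha_y$ form a Poincar\'e dual of $y$. Summing over the faces gives the last identity.
\end{proof}

Thus the $x^y$ span a subalgebra $\cH$ that commutes with $\cC_\lambda$. It is the reduced quantum torus of $H$, with twice the intersection form and the trivial character. The elements $P_v=x^{c_v}=x^{\gamma_v}$ are central in both subalgebras, and $P_v^n=\prod_vP_v=1$.

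By~\cite[Proposition 5 and Lemma 8]{BL}, the form $\varepsilon$ on $\BZ^\lambda$ is the sum of $g$ planes with twice the standard form, $2g-3+p$ standard planes, and a radical freely generated by $(1,\dots,1)$ and any $p-1$ of the $c_v$. Likewise $H$ is the sum of $g$ planes and the radical generated by the $\gamma_v$. For $\zeta\in Z$, Lemma~\ref{lem.matrix} therefore gives
\begin{equation}\label{eq.quot}
\cC_\lambda/(P_v-\zeta_v)=\End(W^\CF_\zeta),\qquad \cH/(P_v-\zeta_v)=\End(W^H_\zeta),
\end{equation}
with $\dim W^\CF_\zeta=n^{3g-3+p}$ and $\dim W^H_\zeta=n^g$.

Let $W_\zeta\subset W$ be the subspace on which $P_v=\zeta_v$ for all $v$. Then $W=\bigoplus_{\zeta\in Z}W_\zeta$.

\begin{lemma}\label{lem.blocks}
There is a surjective homomorphism $\xi:L_\lambda\to Z$ with $x^kW_\zeta=W_{\xi(k)\zeta}$. Every $W_\zeta$ has dimension $m$, and $W_\zeta\cong W^\CF_\zeta\otimes W^H_\zeta$ as a module over $\cC_\lambda\otimes\cH$.
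\end{lemma}

\begin{proof}
Take $\xi(k)_v=q^{2\omega(c_v,k)}$. For a side $s$ we get $\xi(\chi_s)_v=q^{2\gamma_v\cdot s}$. These weights generate $Z$, since the edges connect all the punctures and $q^2$ has order $n$. Hence all the $W_\zeta$ have the same dimension, which is $N/|Z|=m$. The map $\End(W^\CF_\zeta)\otimes\End(W^H_\zeta)\to\End(W_\zeta)$ is now a unital homomorphism between matrix algebras of size $m$, so it is an isomorphism.
\end{proof}

\subsection{Coordinate changes}\label{sub.flip}

Let $\lambda'$ be the flip of $\lambda$ at $e$. It replaces the faces $(a,b,e_1)$ and $(c,d,e_2)$ by $(d,a,e'_1)$ and $(b,c,e'_2)$. Note that
\begin{equation}\label{eq.signs}
\omega(\chi_e,\chi_a)=\omega(\chi_e,\chi_c)=1,\qquad \omega(\chi_e,\chi_b)=\omega(\chi_e,\chi_d)=-1.
\end{equation}
Define $\nu:L_{\lambda'}\to L_\lambda$ by $\nu(\chi'_s)=\chi_s+\chi_e$ for $s=b,d$, and $\nu(\chi'_s)=\chi_s$ for the other sides $s\ne e'_1,e'_2$. By~\eqref{eq.signs}, $\nu$ preserves $\omega$, so it is an isomorphism. Define $F_j(X)$ for $j\in\BZ$ by $F_0=1$ and $F_{j+1}(X)=(1+q^{2j+1}X)F_j(X)$. The coordinate change is
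\begin{equation}\label{eq.flip}
\Theta:\cK_{\lambda'}\to\cK_\lambda,\qquad \Theta(x'^{\,k})=x^{\nu(k)}F_j(X_e),\qquad j=\omega(\chi_e,\nu(k)).
\end{equation}
This is the usual form of a quantum mutation~\cite{FG}, and on the generators it is the formula of~\cite[Section 3.6]{GY}.

Let us see that it is well defined. We have $X_e^n=t_e$ with $t_e=l_al_c/(l_bl_d)$. The Ptolemy relation $l_el_{e'}=l_al_c+l_bl_d$ gives $t_e\neq-1$, so each $1+q^iX_e$ is invertible. It also gives
\begin{equation}\label{eq.classical}
\sigma_{\lambda'}(k)=\sigma_\lambda(\nu(k))\,(1+t_e)^j.
\end{equation}
The identities $F_{j+j'}(X)=F_j(q^{2j'}X)F_{j'}(X)$ and $F_{nj}(X_e)=(1+t_e)^j$ now show that $\Theta$ respects both relations of $\cK_{\lambda'}$. It is an isomorphism, since the two algebras are matrix algebras of the same size.

Any two triangulations $\lambda,\kappa$ are joined by flips, and the composite $\Theta^{\lambda\kappa}:\cK_\kappa\to\cK_\lambda$ does not depend on the sequence of flips~\cite[Section 2]{Kas}.

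\begin{lemma}\label{lem.flip}
The map $\Theta$ fixes $x^y$ for every $y\in H$. It takes $\cC_{\lambda'}$ onto $\cC_\lambda$ by the Chekhov--Fock coordinate change.
\end{lemma}

\begin{proof}
For each side $s\ne e'_1,e'_2$, Lemma~\ref{lem.H} and~\eqref{eq.H} give
\[
\omega(y_\lambda,\nu(\chi'_s))=y\cdot s=\omega(\nu(y_{\lambda'}),\nu(\chi'_s)).
\]
These $\nu(\chi'_s)$ generate $L_\lambda$, so $\nu(y_{\lambda'})=y_\lambda$, and $j=0$ in~\eqref{eq.flip}. Next, $\nu(\chi'_{e'})=-\chi_e$. For any other edge $f$ we have $\nu(\chi'_f)=\chi_f+i\chi_e$, where $i$ of the sides $b,d$ lie on $f$. So $\Theta(X'_{e'})=X_e^{-1}$ and $\Theta(X'_f)=x^{\chi_f+i\chi_e}F_{\varepsilon_{ef}}(X_e)$. These are the Chekhov--Fock formulas.
\end{proof}

\subsection{The BB, BLWY and \texorpdfstring{$\gl_1$}{gl1}-invariants}

Invariance of $(r,h)$ under $\varphi$ gives $\sigma_{\varphi(\lambda)}\circ\varphi_*=\sigma_\lambda$. So relabeling the monomials is an isomorphism $\varphi_*:\cK_\lambda\to\cK_{\varphi(\lambda)}$, and
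\[
\Phi=\Theta^{\lambda\varphi(\lambda)}\circ\varphi_*
\]
is an automorphism of $\cK_\lambda$. Changing $\lambda$ conjugates $\Phi$ by a coordinate change. By Lemma~\ref{lem.flip}, $\Phi$ preserves $\cC_\lambda$, and $\Phi(x^y)=x^{\varphi_*y}$ for $y\in H$. In particular $\Phi(P_v)=P_{\varphi(v)}$, so $\Phi$ maps the two quotients~\eqref{eq.quot} for $\zeta$ isomorphically to those for $\varphi\zeta$.

\begin{definition}[{\cite[Sections 3.7 and 3.8]{GY}}]\label{def.inv}
Let
\[
A\in\GL(W),\qquad A^\CF_\zeta:W^\CF_\zeta\to W^\CF_{\varphi\zeta},\qquad A^H_\zeta:W^H_\zeta\to W^H_{\varphi\zeta}
\]
be the intertwiners of $\Phi$ and of these two isomorphisms. The BB invariant $T^\Kas_{\varphi,r}(q)$ is the normalized trace of $A$. For $\varphi\zeta=\zeta$, the BLWY invariant $T^\CF_{\varphi,r,\zeta}(q)$ and the $\gl_1$-invariant $T^H_{\varphi,\zeta}(q)$ are the normalized traces of $A^\CF_\zeta$ and $A^H_\zeta$.
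\end{definition}

Proposition~\ref{prop.gauss} identifies $A^H_\zeta$ with the Reshetikhin--Turaev operator of the mapping cylinder.

\subsection{Proof of the main theorem}

Since $AP_vA^{-1}=P_{\varphi(v)}$, the operator $A$ maps $W_\zeta$ to $W_{\varphi\zeta}$. By Lemma~\ref{lem.blocks}, this block induces the same isomorphism $\End(W_\zeta)\to\End(W_{\varphi\zeta})$ as $A^\CF_\zeta\otimes A^H_\zeta$. Hence, for suitable scalings of the factors,
\begin{equation}\label{eq.ops}
A=\bigoplus_{\zeta\in Z}A^\CF_\zeta\otimes A^H_\zeta.
\end{equation}
The trivial weight $1\in Z$ is invariant, and we scale $A$ so that $\det(A|_{W_1})=1$.

\begin{lemma}\label{lem.key}
There are bases of the spaces $W_\zeta$ and a character $\delta:Z\to\BC^\times$ such that, for every $\zeta$, the block $A:W_{\varphi^{-1}\zeta}\to W_\zeta$ has determinant $\delta(\zeta)$.
\end{lemma}

We prove the lemma in the next section.

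\begin{proof}[Proof of Theorem~\ref{thm.1}]
As $|Z|$ is odd, pairing $\zeta$ with $\zeta^{-1}$ gives $\prod_\zeta\delta(\zeta)=1$. Therefore $\det A=\epsilon^m=\epsilon$. As $N$ is odd, $\epsilon A$ has determinant $1$, so we may take $T^\Kas_{\varphi,r}(q)=\epsilon\tr A$. Another representative only multiplies all the $\eta_\zeta$ below by an element of $\mu_N$.

Only the invariant weights contribute to $\tr A$. For such a weight, scale $A^\CF_\zeta$ and $A^H_\zeta$ to have determinant $1$ and to have the given representatives as traces. By~\eqref{eq.ops},
\[
A|_{W_\zeta}=\eta_\zeta\,A^\CF_\zeta\otimes A^H_\zeta
\]
for a scalar $\eta_\zeta$. Taking determinants gives $\eta_\zeta^m=\delta(\zeta)$, and so $\eta_\zeta^N=\delta(\zeta)^{|Z|}=1$. Taking traces and summing gives~\eqref{eq.main}.
\end{proof}

\section{Block determinants form a character}\label{sec.det}

\subsection{Monomials commute on determinant lines}

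Put $D_\zeta=\bigwedge^mW_\zeta$ and $D=\bigoplus_\zeta D_\zeta$. An operator $Y\in\GL(W)$ that permutes the $W_\zeta$ induces an operator $\widehat Y\in\GL(D)$, and $Y\mapsto\widehat Y$ is a homomorphism. We say that an operator on $D$ has \emph{degree} $\xi\in Z$ if it maps $D_\zeta$ onto $D_{\xi\zeta}$ for every $\zeta$.

\begin{lemma}\label{lem.group}
The operator $\widehat A$ normalizes a commutative subgroup $U\subset\GL(D)$ that contains elements of every degree.
\end{lemma}

\begin{proof}
Suppose first that $(g,p)\ne(0,3)$, so that $n$ divides $m$. Let the algebra $\cK_\kappa$ of any triangulation $\kappa$ act on $W$ through $\Theta^{\lambda\kappa}$. By Lemma~\ref{lem.flip}, the spaces $W_\zeta$ do not depend on $\kappa$. Put
\[
U_\kappa=\big\{t\,\widehat{x^k}\;\big|\; t\in\BC^\times,\ k\in L_\kappa\big\}.
\]
This group is commutative because $q^m=1$, and it contains every degree by Lemma~\ref{lem.blocks}. By the definition of $A$, we have $\widehat A\,U_\lambda\widehat A^{-1}=U_{\varphi(\lambda)}$. It remains to show that a flip does not change $U_\kappa$.

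Let $e$ be the flipped edge. Some edge $f$ has $\varepsilon_{ef}\ne0$. Otherwise, by~\eqref{eq.signs}, each of the sides $a,c$ would be glued to one of the adjacent sides $b,d$, and $\Sigma$ would be the thrice-punctured sphere. Since $|\varepsilon_{ef}|\le2$, conjugation by $X_f$ multiplies $X_e$ by a primitive $n$-th root of unity. Both operators preserve $W_\zeta$. Hence each $n$-th root of $t_e$ is an eigenvalue of $X_e$ on $W_\zeta$ with multiplicity $m/n$. So $\det(F_j(X_e)|_{W_\zeta})$ is independent of $\zeta$, which means that $F_j(X_e)$ acts on $D$ as a scalar. By~\eqref{eq.flip}, the flip does not change $U_\kappa$.

If $(g,p)=(0,3)$, then $m=1$ and $D=W$. Take for $\lambda$ the triangulation whose edges join distinct punctures. Every mapping class preserves it, so $\Phi$ just relabels the sides. For a side $s$, let $\bar s$ be the other side of the same edge, and put $k_s=\chi_s-\chi_{\bar s}$. The edges occur in opposite cyclic orders in the two faces, so the $x^{k_s}$ commute. They are permuted by $\Phi$, and their degrees $\xi(\chi_s)^2$ generate $Z$. Let $U$ be the group they generate.
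\end{proof}

\subsection{Proof of Lemma~\ref{lem.key}}

Let $u=\sum_\zeta u_\zeta$, with $u_\zeta\in D_\zeta$, be a common eigenvector of $U$. If $Y\in U$ has degree $\xi$ and $Yu=\theta u$, then $Yu_\zeta=\theta u_{\xi\zeta}$ for all $\zeta$. Every degree occurs, so no $u_\zeta$ vanishes. Choose a basis of each $W_\zeta$ with exterior product $u_\zeta$. Then
\[
\widehat Au=\sum_\zeta\delta(\zeta)\,u_\zeta,
\]
where $\delta(\zeta)$ is the determinant of the block $W_{\varphi^{-1}\zeta}\to W_\zeta$. Since $\widehat A$ normalizes $U$, the vector $\widehat Au$ is also an eigenvector of $Y$, say with eigenvalue $\theta'$. Comparing the coefficients of $u_{\xi\zeta}$ gives $\theta\,\delta(\zeta)=\theta'\,\delta(\xi\zeta)$. Thus $\delta(\xi\zeta)/\delta(\zeta)$ does not depend on $\zeta$. Its value at $\zeta=1$ is $\delta(\xi)$, because $\delta(1)=1$. So $\delta$ is a character. \qed

\begin{remark}
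Although Theorem~\ref{thm.1} does not need it, the same method gives $\delta=1$ when $(g,p)\neq(0,3)$, as in~\cite[Lemma 3.19]{GY}. The operators $E_\lambda(k)=\sigma_\lambda(k)^{-m/n}\,\widehat{x^k}$ form a representation of $L_\lambda$ on $D$. Suppose that $\xi(k)=1$, and let $\mu_d$ be the group generated by the commutators of $x^k$ with the monomials of $\cC_\lambda$ and $\cH$. On $W_\zeta$, the operator $(x^k)^d$ is scalar by Lemma~\ref{lem.blocks}. So the eigenvalues of $x^k$ fill one coset $t\mu_d$ with equal multiplicities, and its determinant is $t^m=\sigma_\lambda(k)^{m/n}$. Thus $E_\lambda$ is the regular representation of $Z$, and it has a unique fixed line. In a flip, $F_j(X_e)$ acts on $D$ by $(1+t_e)^{jm/n}$, so~\eqref{eq.classical} gives $E_{\lambda'}(k)=E_\lambda(\nu(k))$. Hence $\widehat A$ preserves the fixed line, and we take $u$ on it.
\end{remark}

\section{The \texorpdfstring{$\gl_1$}{gl1}-invariant is a Gauss sum}\label{sec.gauss}

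Fix an invariant weight and write $\zeta_v=q^{4\ell_v}$ with $\ell_v\in\BZ/n\BZ$. As in~\cite[Section 3.8]{GY}, present the mapping cylinder of $\varphi$ by a framed link $\Lambda$ and a disjoint ribbon graph $G$ in $S^3$. The graph consists of two coupons, each with $g$ handles, joined by $p$ strands. Removing a neighborhood of $G$ and doing surgery on $\Lambda$ yields the cylinder. Its incoming and outgoing ends surround the two coupons with their handles. Both ends are identified with $\Sigma$, and a class $y$ on the incoming end is homologous to $\varphi_*y$ on the outgoing end. On either end, $H$ is generated by the meridians $\gamma_v$ of the strands and by the meridians $\alpha_i$ and framed longitudes $\beta_i$ of the handles, with $\alpha_i\cdot\beta_i=1$.

A \emph{coloring} is a $1$-cycle modulo $n$ on $\Lambda\cup G$. We list its coefficients on $\Lambda$, on the outgoing handles, on the incoming handles and on the strands, in this order. Orient the incoming handles along the $\beta_i$ and the outgoing ones against them. Orient $S^3$ and the strands so that each $\alpha_i$ and $\gamma_v$ links its handle or strand positively. This is consistent at both ends, since the two handlebodies lie on opposite sides of $\Sigma$. Let $Q$ be the symmetric linking form on colorings. If $\bu$ vanishes on the strands, then $Q(\bu,\bc)$ is the linking number of $\bc$ with the framed parallel of $\bu$.

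Up to a nonzero scalar, the $\gl_1$ Reshetikhin--Turaev operator with parameter $q^2$ is the matrix
\[
M(j_0,j_1)=\sum_{k\in(\BZ/n\BZ)^{\#\Lambda}}q^{2Q(\bc,\bc)},\qquad \bc=(k,j_0,j_1,\ell),\quad j_0,j_1\in(\BZ/n\BZ)^g.
\]
The following proof is the usual handle slide argument; compare~\cite{MOO,GU} for closed surfaces.

\begin{proposition}\label{prop.gauss}
The matrix $M$ is the intertwiner $A^H_\zeta$. In particular, its normalized trace is $T^H_{\varphi,\zeta}(q)$.
\end{proposition}

\begin{proof}
Write $y=a\cdot\alpha+b\cdot\beta+d\cdot\gamma$, and let $a',b',d'$ be the coefficients of $\varphi_*y$. The module $W^H_\zeta$ has a basis $e_j$, $j\in(\BZ/n\BZ)^g$, with
\[
x^ye_j=q^{4(a\cdot j+d\cdot\ell)+2a\cdot b}\,e_{j+b}.
\]
In $H_1(S^3\setminus(\Lambda\cup G))$, the incoming $y$ minus the outgoing $\varphi_*y$ is a combination of the framed longitudes of $\Lambda$, say with coefficients $-w$. Put $\bu=(w,b',b,0)$. Linking this relation with $\bc$ and with $\bu$ gives
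\[
Q(\bu,\bc)=a'\cdot j_0+d'\cdot\ell-a\cdot j_1-d\cdot\ell,\qquad Q(\bu,\bu)=a'\cdot b'-a\cdot b.
\]
Expanding $Q(\bc+\bu,\bc+\bu)$ and summing over $k$, we obtain
\[
M(j_0+b',j_1+b)\,q^{4(a\cdot j_1+d\cdot\ell)+2a\cdot b}=q^{4(a'\cdot j_0+d'\cdot\ell)+2a'\cdot b'}\,M(j_0,j_1).
\]
This says that $Mx^y=x^{\varphi_*y}M$.

By Schur's lemma it remains to see that $M\ne0$. Since $\sum_v\ell_v=0$, some homomorphism from the first homology of the cylinder to $\BZ/n\BZ$ sends each $\gamma_v$ to $\ell_v$. By Alexander duality, its pullback to the complement of $\Lambda\cup G$ is $\lk(\cdot,\bc)$ for a coloring $\bc=(k_0,j_0,j_1,\ell)$. It kills the longitudes of $\Lambda$, so $\bc$ is orthogonal to all colorings supported on $\Lambda$. Hence
\[
M(j_0,j_1)=q^{2Q(\bc,\bc)}\sum_kq^{2Q_\Lambda(k,k)},
\]
where $Q_\Lambda$ is the linking matrix of $\Lambda$. As $n$ is odd, the last sum has squared modulus $n^{\#\Lambda}\,|\ker(Q_\Lambda\bmod n)|$, which is not zero.
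\end{proof}

\begin{remark}\label{rem.param}
The surgery formula in~\cite[Definition 3.13]{GY} is printed with $q^{Q(\bc,\bc)}$ and $\zeta_v=q^{\ell_v}$. The exponent $Q(\bc,\bc)$ must be doubled because $\omega$ restricts to twice the intersection form. It also changes sign if $S^3$ is given the opposite orientation. For example, when $g=p=1$ the Dehn twist along $\alpha_1$ has intertwiner $\diag(q^{\pm2j^2})$, while the printed formula gives $\diag(q^{\pm j^2})$. For $n=5$ their normalized traces differ by a sign. Our normalization is the one that has the intertwining property stated in~\cite[Theorem 3.15(4)]{GY}, and it is through that property that $T^H$ enters the theorem there.
\end{remark}

\end{document}
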